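\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[The nilpotency degree for the identity $x^n=0$]
{An elementary polynomial bound on the nilpotency degree for the identity $x^n=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_{n,d}$ be the nilpotency degree of the relatively free algebra with $d$ generators and the identity $x^n=0$ over an infinite field of characteristic $p$. For $p>n/2$ we give a short self-contained proof that $C_{n,d}<(n^4/128+n^2\ln n)\,d$, and we deduce Lopatin's estimates $C_{n,d}<n^{\log_2(3d+2)+1}$ and $C_{n,d}<4\cdot 2^{n/2}d$. The new step is a polynomial form of the Nagata--Higman Theorem: if $p>n$, then $C_{n,d}\leq n^4/16+n^2$ for all $d$.
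\end{abstract}

\maketitle

\section{Introduction}\label{section_intro}

Throughout, $\FF$ is an infinite field and $p\geq0$ is its characteristic. A condition of the form $p>t$ is understood to hold when $p=0$. Algebras are associative and need not have a unity.

Let $N_{n,d}$ be the quotient of the free algebra without unity on letters $x_1,\ldots,x_d$ by the ideal generated by all $n^{\rm th}$ powers. Its {\it nilpotency degree} $C_{n,d}$ is the least $c$ such that every word of length $c$ is zero in $N_{n,d}$. We take $n,d\geq2$ and note that $C_{1,d}=1$.

We also need the multilinear version of this number. For $k\geq1$, a {\it $k$-relation} in letters $z_1,\ldots,z_c$ is a sum
$$\sum_{\si\in S_k} u\,v_{\si(1)}\cdots v_{\si(k)}\,u',$$
where the words $v_j$ are non-empty, the words $u,u'$ may be empty, and $uv_1\cdots v_ku'$ contains each of $z_1,\ldots,z_c$ exactly once. Let $M_k$ be the least $c$ for which $z_1\cdots z_c$ is a linear combination of $k$-relations, and put $M_0=0$. If $p>k$, then the identity $x^k=0$ is equivalent to its complete linearization. In that case $C_{k,d}\leq M_k$, with equality for $d\geq M_k$.

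The theorem of Dubnov--Ivanov~\cite{DI}, Nagata~\cite{Nagata} and Higman~\cite{Higman} gives $M_n\leq 2^n-1$ for $p>n$. Razmyslov~\cite{Razmyslov} proved $M_n\leq n^2$ for $p=0$ using representations of the symmetric group. His argument remains valid for $p>n^2+1$ (see~\cite[Remark~1.6]{Domokos}), and for $p=0$, $n\geq3$ Goel~\cite{Goel} recently lowered the bound to $n^2-2$. Kuzmin~\cite{Kuzmin} found the lower bound $C_{n,d}\geq n(n+1)/2$ for $p>n$ and conjectured that it is exact. For a fixed number of generators the following estimates are known:
\begin{enumerate}
\item[$\bullet$] $C_{n,d}\leq 2^{18}n^{12\log_3 n+28}d$ for all $p$ (Belov and Kharitonov~\cite{BK});
\item[$\bullet$] $C_{n,d}<n^{\log_2(3d+2)+1}$ and $C_{n,d}<4\cdot2^{n/2}d$ for $p>\frac n2$ (Lopatin~\cite{Lopatin});
\item[$\bullet$] $C_{n,d}\leq (d+2)n^4$ for all $p$ (Domokos~\cite{Domokos}).
\end{enumerate}
The last one rests on Zubkov's description of the identities of matrix concomitants~\cite{Zubkov} and on the degree bound of Derksen and Makam for matrix invariants~\cite{DM}. For $d=2$ it does not imply Lopatin's bound $n^4$.

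Our aim is a simple proof of the two estimates that form the main result of~\cite{Lopatin}. Without invariant theory, representation theory or any of the results quoted above, we show that:
\begin{enumerate}
\item[$\bullet$] $M_k\leq k^4/16+k^2$ for $p>k$, and $M_k\leq k^2$ for $p>2k$ (see Theorem~\ref{theo_poly}). We know of no earlier polynomial bound on $M_k$ that covers all $p>k$. The second inequality confirms Conjecture~4.6 of~\cite{Lopatin} for $p>2k$.
\item[$\bullet$] $C_{n,d}<(n^4/128+n^2\ln n)\,d$ for $p>\frac n2$ (see Corollary~\ref{cor_main}).
\item[$\bullet$] Both of Lopatin's estimates hold for all $n,d\geq2$ and $p>\frac n2$ (see Corollaries~\ref{cor_poly} and~\ref{cor_exp}).
\end{enumerate}

In Section~\ref{section_reduction} we prove that for $p>\frac n2$
\begin{equation}\label{eq_main}
C_{n,d}\leq dK_n+1,\qquad\text{where}\quad K_n=\sum_{i=2}^n(i-1)M_{\fl{n/i}}.
\end{equation}
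The idea and the relation used there come from the proof of Theorem~2.5 of~\cite{Lopatin}. We replace the partial order and the equivalence of that proof by the choice of one word that maximizes a sum of squares. Theorem~2.5 of~\cite{Lopatin} is printed with $C_{\fl{n/i},d}$ in place of $M_{\fl{n/i}}$, although the argument given for it yields~\eqref{eq_main}. We obtain the printed form only in the cases listed in Remark~\ref{remark_printed}, and we never use it.

Section~\ref{section_poly} contains the new argument, which makes it unnecessary to iterate~\eqref{eq_main}. As in Razmyslov's proof, we view multilinear words as long cycles and use the fact that these all have the same sign (see~\cite[Section~2]{Goel} for an account of this method). We observe that the sign can be changed separately on disjoint segments of a word. A symmetrizer and an antisymmetrizer can then pass letters to each other, and a second extremal choice shows that one of them becomes too large. The numerical consequences are drawn in Section~\ref{section_cor}.

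\section{Reduction to multilinear words}\label{section_reduction}

The numbers $M_k$ that occur in this section are finite by Theorem~\ref{theo_poly}, whose proof is independent of it.

\begin{theo}\label{theo_reduction}
Let $p>\frac n2$. A word that is non-zero in $N_{n,d}$ has degree at most $K_n$ in each letter. In particular, $C_{n,d}\leq dK_n+1$.
\end{theo}

\begin{proof}
Fix a letter $x$. A {\it run} of a word is a maximal subword of the form $x^a$ with $a\geq1$. The {\it weight} of a word is the sum of the squares of the lengths of its runs. Among the non-zero words of a given multidegree choose a word $w$ of the largest weight. Its runs are shorter than $n$. So it suffices to show, for $2\leq i\leq n$, $a=i-1$ and $k=\fl{n/i}$, that $w$ has at most $M_k$ runs of length $a$.

Consider any word $u\,x^aq_1x^a\cdots q_kx^a\,v$ with the same multidegree and weight as $w$, in which the $k+1$ displayed powers of $x$ are runs. We claim that
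\begin{equation}\label{eq_runs}
\sum_{\si\in S_k}u\,x^aq_{\si(1)}x^a\cdots q_{\si(k)}x^a\,v=0\quad\text{in }N_{n,d}.
\end{equation}
Since $\FF$ is infinite, the coefficient of $\al_1\cdots\al_k$ in $(x+\al_1q_1+\cdots+\al_kq_k)^n$ is zero in $N_{n,d}$. Write $n=ki+r$ with $0\leq r\leq a$, and multiply this coefficient by $u$ on the left and by $x^{a-r}v$ on the right. We get
$$\sum_{\si\in S_k}\ \sum_{b_0,\ldots,b_k}u\,x^{b_0}q_{\si(1)}x^{b_1}\cdots q_{\si(k)}x^{b_k}\,v=0,$$
where $b_j\geq0$, $b_0+\cdots+b_k=(k+1)a$ and $b_k\geq a-r$. Unless all $b_j$ are equal to $a$, we have $\sum b_j^2>(k+1)a^2$. The corresponding word then has larger weight than $w$, so it is zero. The remaining terms form~\eqref{eq_runs}.

Now suppose that $w=u\,x^ay_1x^a\cdots y_cx^a\,v$, where $c=M_k$ and the $c+1$ displayed powers are runs. Express $z_1\cdots z_c$ through $k$-relations, substitute $z_j\to x^ay_j$, and multiply by $u$ on the left and by $x^av$ on the right. Permuting the $y_j$ changes neither the multidegree nor the weight, so every $k$-relation turns into a sum of the form~\eqref{eq_runs}. Hence $w=0$, a contradiction.
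\end{proof}

\section{Polynomial bound on $M_k$}\label{section_poly}

\begin{theo}\label{theo_poly}
Let $k\geq1$ and $p>k$. Then
\begin{enumerate}
\item[(a)] $M_k\leq 2^k-1$;
\item[(b)] $M_k\leq k^2$, provided that $p>2k$;
\item[(c)] $M_k\leq k^4/16+k^2$.
\end{enumerate}
\end{theo}

All three parts come from one inequality, Lemma~\ref{lemma_key}, which needs two simple facts about permutations.

For $X\subset\{1,\ldots,m\}$ let $\Sym(X)\subset S_m$ be the group of permutations that fix every point outside $X$. In the group algebra $\FF S_m$ put
$$X^+=\sum_{\si\in\Sym(X)}\si,\qquad X^-=\sum_{\si\in\Sym(X)}\sgn(\si)\,\si.$$
In particular, $\emptyset^{\pm}=1$. Permutations are composed from right to left. An $m$-cycle $\pi$ is viewed as a cyclic word in which $\pi(i)$ follows $i$. Cutting this word after every element of a non-empty set $X$ divides it into $|X|$ {\it arcs}.

\begin{lemma}\label{lemma_cycles}
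Let $\pi$ be an $m$-cycle and let $X$ be non-empty.
\begin{enumerate}
\item[(a)] The $m$-cycles in $\pi\Sym(X)$ are exactly the cyclic arrangements of the arcs.
\item[(b)] Let $X$ lie in a segment $\Gamma$ of consecutive letters of $\pi$, let $\ga\in S_m$ fix $\Gamma$ pointwise, and let $\si\in\Sym(X)$. If $\pi\ga\si$ is an $m$-cycle, then so is $\pi\si$. In particular, $\si$ is then even.
\end{enumerate}
\end{lemma}

\begin{proof}
The permutations $\pi\si$ with $\si\in\Sym(X)$ agree with $\pi$ outside $X$, and they join the ends of the arcs to the beginnings of the arcs in all possible ways. This gives~(a) and shows that each cycle of $\pi\si$ is a union of arcs.

In~(b), all the arcs except possibly one lie in $\Gamma$. If $\pi\si$ has more than one cycle, then one of its cycles lies in $\Gamma$. On $\Gamma$ the permutations $\pi\ga\si$ and $\pi\si$ agree, so $\pi\ga\si$ has the same short cycle.
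\end{proof}

The next identity is the classical splitting of $S^aV\otimes\Lambda^bV$ by the Koszul differential, written in the group algebra.

\begin{lemma}\label{lemma_exchange}
Let $X,Y$ be disjoint sets of sizes $a,b$, and let $i\in X$, $j\in Y$. Put
$$E=X^+Y^-,\qquad P=(X\cup\{j\})^+(Y\setminus\{j\})^-,\qquad Q=(X\setminus\{i\})^+(Y\cup\{i\})^-.$$
Then $(a+b)(a!\,b!)^2\,E=b^2\,EPE+a^2\,EQE$.
\end{lemma}

\begin{proof}
The element $T=E\,(i\,j)\,E$ does not depend on the choice of $i\in X$ and $j\in Y$. Decomposing into cosets, we have
$$(X\cup\{j\})^+=\Bigl(1+\sum_{i'\in X}(i'\,j)\Bigr)X^+,\qquad
(Y\cup\{i\})^-=\Bigl(1-\sum_{j'\in Y}(i\,j')\Bigr)Y^-.$$
Therefore $EPE=a!\,(b-1)!\,(E^2+aT)$ and $EQE=(a-1)!\,b!\,(E^2-bT)$. Eliminate $T$ and use $E^2=a!\,b!\,E$.
\end{proof}

For $l=k-1$ the following inequality is Higman's recursion~\cite{Higman}, and for $l=0$ it is Razmyslov's bound.

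\begin{lemma}\label{lemma_key}
Let $0\leq l<k$, $h=k-l$ and $p>k$. Assume that $M_l$ is finite and that the integers $2l+2,2l+3,\ldots,2k$ are non-zero in $\FF$. Then
$$M_k+1\leq(h^2+1)(M_l+1).$$
\end{lemma}

\begin{proof}
Put $s=h^2+1$ and $m=s(M_l+1)$, and suppose that $M_k>m-1$. Then there is a linear function $f$ on the span of the multilinear words in $z_1,\ldots,z_{m-1}$ that vanishes on all $k$-relations but not on $z_1\cdots z_{m-1}$. Identify the word $z_{i_1}\cdots z_{i_{m-1}}$ with the $m$-cycle $(m\ i_1\ \ldots\ i_{m-1})$. Extend $f$ to $\FF S_m$ by setting it equal to zero on all other permutations.

\medskip
{\it Step 1. If $|X|>k$, then $f$ vanishes on the two-sided ideals generated by $X^+$ and by $X^-$.}

We may assume that $|X|=k+1$, since $X^{\pm}$ is a multiple of the corresponding element for any subset of $X$. As $X^{\pm}\rho=\rho\,(\rho^{-1}X)^{\pm}$ for $\rho\in S_m$, it is enough to show that $f(\pi X^{\pm})=0$ for all $\pi\in S_m$ and all such $X$. This is clear if $\pi\Sym(X)$ contains no $m$-cycle, so we may take $\pi$ to be an $m$-cycle. By Lemma~\ref{lemma_cycles}(a), the $m$-cycles in $\pi\Sym(X)$ arise by keeping the arc that contains $m$ in place and permuting the other $k$ arcs. Their sum is a $k$-relation, whence $f(\pi X^+)=0$. All $m$-cycles have the same sign, so $f(\pi X^-)=f(\pi X^+)=0$.

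\medskip
{\it Step 2. Construction of $s$ blocks whose signs can be chosen freely.}

Divide the cyclic word $(m\ 1\ \ldots\ m-1)$ into $s$ segments of length $M_l+1$, starting from the letter $m$. Let $l\geq1$. In each segment keep the first letter and express the word formed by the other $M_l$ letters through $l$-relations. Expanding the product, we find one $l$-relation for each segment such that $f$ is non-zero on the resulting term. Let the relation in the $j^{\rm th}$ segment permute the words $v_{j1},\ldots,v_{jl}$, and let $\pi$ be the $m$-cycle in which these words stand in this order for every $j$. Let the {\it block} $B_j$ consist of the letter preceding $v_{j1}$ in $\pi$ and the last letters of $v_{j1},\ldots,v_{jl}$. If $l=0$, then take $\pi=(m\ 1\ \ldots\ m-1)$ and let the $B_j$ be the one-letter segments. In both cases $|B_j|=l+1$ and $B_j$ lies in the $j^{\rm th}$ segment.

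By Lemma~\ref{lemma_cycles}, the $m$-cycles of the form $\pi\si_1\cdots\si_s$ with $\si_j\in\Sym(B_j)$ are exactly those obtained from $\pi$ by permuting $v_{j1},\ldots,v_{jl}$ for every $j$. Hence $f(\pi B_1^+\cdots B_s^+)\neq0$.

For $0\leq t\leq s$ let $A_t$ be the group algebra of $\Sym(B_1\cup\cdots\cup B_t)$, and put
$$f_t(g)=f(\pi\,g\,B_{t+1}^+\cdots B_s^+),\qquad g\in A_t.$$
Then $f_0(1)\neq0$, and for $t<s$ and $g\in A_t$ we have
\begin{equation}\label{eq_sign}
f_t(g)=f_{t+1}(g\,B_{t+1}^+)=f_{t+1}(g\,B_{t+1}^-).
\end{equation}
The second equality holds because, by Lemma~\ref{lemma_cycles}(b), only even elements of $\Sym(B_{t+1})$ contribute to either side.

\medskip
{\it Step 3. The extremal choice.}

Define the {\it excess} of a set $X$ to be $|X|-l$ if $|X|>l$, and $0$ if $X$ is empty. A {\it configuration} consists of an integer $0\leq t\leq s$ and pairwise disjoint subsets $X_1,\ldots,X_h,Y$ of $B_1\cup\cdots\cup B_t$, each of them empty or of size greater than $l$, such that
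\begin{enumerate}
\item[$\bullet$] their excesses $\al_1,\ldots,\al_h,\be$ have sum $t$;
\item[$\bullet$] $f_t$ does not vanish on the two-sided ideal of $A_t$ generated by $X_1^+\cdots X_h^+Y^-$.
\end{enumerate}
Taking $t=0$ and all sets empty gives a configuration. By Step~1, each set in a configuration has at most $k$ elements, so each excess is at most $h$. Choose a configuration with the largest value of
$$\Phi=\be^2+2(\al_1+2\al_2+\cdots+h\al_h).$$
There are three cases.

Suppose that $\be=0$. Then $t\leq h^2<s$. Replace $t$ by $t+1$ and the empty set $Y$ by $B_{t+1}$. Since $B_{t+1}^{\pm}$ commutes with $A_t$, formula~\eqref{eq_sign} shows that the result is a configuration. The value of $\Phi$ has grown by $1$.

Suppose that $\be>0$ and $\al_\be=0$. Then $t\leq(h-1)h+h<s$. Replace $t$ by $t+1$ and the empty set $X_\be$ by $B_{t+1}$. By~\eqref{eq_sign} this is again a configuration, and $\Phi$ has grown by $2\be$.

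Suppose that $\be>0$ and $\al_\be>0$. The sizes $a=|X_\be|$ and $b=|Y|$ lie between $l+1$ and $k$, so $(a+b)\,a!\,b!\neq0$ in $\FF$. Apply Lemma~\ref{lemma_exchange} to $X_\be$ and $Y$, noting that the other factors $X_j^+$ commute with $\Sym(X_\be\cup Y)$. It shows that the second condition on a configuration is preserved by at least one of two moves: transferring a letter from $Y$ to $X_\be$, or transferring a letter from $X_\be$ to $Y$. If the smaller set now has size $l$, replace it by the empty set, which can only enlarge the ideal. We obtain a configuration in which $(\al_\be,\be)$ has become $(\al_\be\pm1,\be\mp1)$. For either sign, $\Phi$ has grown by
$$(\be\mp1)^2-\be^2\pm2\be=1.$$

Each case contradicts the maximality of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_poly}]
Since $M_1=1$, all parts hold for $k=1$. Let $k\geq2$, so that $p\neq2$. Lemma~\ref{lemma_key} with $l=k-1$ gives $M_k+1\leq2(M_{k-1}+1)$, and~(a) follows by induction. If $p>2k$, then the lemma with $l=0$ gives~(b), and hence~(c).

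It remains to prove~(c) for $k<p<2k$. Take $l=(p-1)/2$ and $h=k-l$. The integers $2l+2,\ldots,2k$ lie strictly between $p$ and $2p$, and $M_l\leq l^2$ by~(b). Thus
\[M_k\leq(h^2+1)(l^2+1)-1=(hl)^2+h^2+l^2\leq k^4/16+k^2.\qedhere\]
\end{proof}

\section{Corollaries}\label{section_cor}

\begin{cor}\label{cor_main}
If $p>\frac n2$, then $C_{n,d}<\left(n^4/128+n^2\ln n\right)d$.
\end{cor}

\begin{proof}
Theorem~\ref{theo_poly}(c) applies to every $k=\fl{n/i}$ with $2\leq i\leq n$. We have
$$\sum_{i\geq2}\frac{i-1}{i^4}=\zeta(3)-\zeta(4)<\frac18,\qquad
\sum_{i=2}^n\frac{i-1}{i^2}\leq\sum_{i=2}^n\frac1i-\frac14<\ln n-\frac14.$$
Hence $K_n+1<n^4/128+n^2\ln n$, and the claim follows from Theorem~\ref{theo_reduction}.
\end{proof}

\begin{cor}\label{cor_poly}
If $p>\frac n2$, then $C_{n,d}<n^{\log_2(3d+2)+1}$.
\end{cor}

\begin{proof}
Since $\ln n\leq n^2/4$, Corollary~\ref{cor_main} gives $C_{n,d}<\frac38\,dn^4$. Both $(3d+2)/8$ and $\log_2n$ are at least $1$, so
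\[\frac38\,dn^4<n^4\cdot\frac{3d+2}{8}\leq n^4\left(\frac{3d+2}{8}\right)^{\log_2n}=n^{\log_2(3d+2)+1}.\qedhere\]
\end{proof}

The second statement of the next corollary is given in~\cite{Lopatin} for $n\geq30$.

\begin{cor}\label{cor_exp}
If $p>\frac n2$, then $C_{n,d}<4\cdot2^{n/2}d$. For $n\geq22$ the factor $4$ can be replaced by $2$.
\end{cor}

\begin{proof}
The function $(n^4/128+n^2\ln n)\,2^{-n/2}$ decreases for $n\geq12$. It is less than $3.5$ at $n=18$ and less than $1.7$ at $n=22$. So Corollary~\ref{cor_main} settles all $n\geq18$.

For smaller $n$ we use Theorem~\ref{theo_poly}(a), by which $K_n\leq\sum_{i=2}^n(i-1)(2^{\fl{n/i}}-1)$. For $n=2,3,\ldots,17$ this sum equals
$$1,\ 3,\ 8,\ 12,\ 25,\ 31,\ 52,\ 68,\ 101,\ 111,\ 192,\ 204,\ 293,\ 355,\ 536,\ 552.$$
In each case $K_n+1\leq4\cdot2^{n/2}$, and $C_{n,d}\leq dK_n+1<d(K_n+1)$.
\end{proof}

\begin{remark}\label{remark_printed}
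Theorem~2.5 of~\cite{Lopatin} asserts that for $p>\frac n2$
\begin{equation}\label{eq_printed}
C_{n,d}\leq d\sum_{i=2}^n(i-1)C_{\fl{n/i},d}+1,
\end{equation}
and the polynomial estimate is derived there by iterating this inequality. For $k=\fl{n/i}$, the proof in~\cite{Lopatin} bounds the number of runs of length $i-1$ by $C_{k,D}$ with $D=2^k-1$, that is, by $M_k$. In its last step $D$ is replaced by $d$. We see no justification for this replacement, because the subwords between the runs play the role of generators and there may be more than $d$ different ones. The proof of Corollary~\ref{cor_poly} given above avoids this step.

Our results do give~\eqref{eq_printed} in the following cases.
\begin{enumerate}
\item[$\bullet$] It coincides with~\eqref{eq_main} whenever $C_{k,d}=M_k$ for all $k\leq\frac n2$. By Theorem~\ref{theo_poly}(c) this holds for $d\geq n^4/256+n^2/4$. It also holds for $n\leq7$, by the known values $C_{2,d}=3$ for $p>2$ and $C_{3,d}=6$ for $p>3$ (see~\cite[Section~1]{Lopatin}). Kuzmin's conjecture would imply it for all $n$ and $d$.
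\item[$\bullet$] Let $p>2n$ and $n\geq4$. Then $C_{n,d}\leq n^2$ by Theorem~\ref{theo_poly}(b). Kuzmin's lower bound gives $C_{\fl{n/2},d}\geq\fl{n/2}+1$, so the right-hand side of~\eqref{eq_printed} is at least $n(n-1)+2\fl{n/2}+1\geq n^2$.
\end{enumerate}
We do not prove~\eqref{eq_printed} in the remaining cases.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} A.Ya. Belov, M.I. Kharitonov, {\it Subexponential estimates in Shirshov's theorem on height}, Sb. Math. {\bf 203} (2012), 534--553; arXiv:1101.4909.

\bibitem{DM} H. Derksen, V. Makam, {\it Generating invariant rings of quivers in arbitrary characteristic}, J. Algebra {\bf 489} (2017), 435--445.

\bibitem{Domokos} M. Domokos, {\it Polynomial bound for the nilpotency index of finitely generated nil algebras}, Algebra Number Theory {\bf 12} (2018), 1233--1242; arXiv:1705.01039.

\bibitem{DI} J. Dubnov, V. Ivanov, {\it Sur l'abaissement du degr\'e des polyn\^omes en affineurs}, C.R. (Doklady) Acad. Sci. USSR {\bf 41} (1943), 96--98.

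\bibitem{Goel} D. Goel, {\it Improving Razmyslov's (1974) bound: the Nagata--Higman index is at most $n^2-2$ for $n\geq3$}, arXiv:2611.26641.

\bibitem{Higman} G. Higman, {\it On a conjecture of Nagata}, Proc. Cambridge Philos. Soc. {\bf 52} (1956), 1--4.

\bibitem{Kuzmin} E.N. Kuzmin, {\it On the Nagata--Higman theorem} (Russian), in: Mathematical Structures, Computational Mathematics, Mathematical Modelling, Sofia, 1975, 101--107.

\bibitem{Lopatin} A.A. Lopatin, {\it On the nilpotency degree of the algebra with identity $x^n=0$}, J. Algebra {\bf 371} (2012), 350--366; arXiv:1106.0950. Our references are to the arXiv text.

\bibitem{Nagata} M. Nagata, {\it On the nilpotency of nil-algebras}, J. Math. Soc. Japan {\bf 4} (1952), 296--301.

\bibitem{Razmyslov} Yu.P. Razmyslov, {\it Trace identities of full matrix algebras over a field of characteristic zero} (Russian), Izv. Akad. Nauk SSSR Ser. Mat. {\bf 38} (1974), 723--756.

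\bibitem{Zubkov} A.N. Zubkov, {\it On a generalization of the Razmyslov--Procesi theorem}, Algebra and Logic {\bf 35} (1996), 241--254.

\end{thebibliography}

\end{document}
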